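\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Top}{\mathsf{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Thirteen-parameter Heisenberg scaling and a sharp Raman threshold\\ in a four-mode spin-orbit-coupled Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of generators for which one probe reaches Heisenberg scaling is a basic figure of merit in multi-mode quantum sensing. For the four-mode model of a spin-orbit-coupled Bose gas, earlier work found near-Heisenberg scaling in six SU(2) subspaces numerically, with an optimal direction that changes in time.
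In this work, we prove that the free evolution of a suitable coherent spin state gives Heisenberg scaling for 13 of the 15 $\mathfrak{su}(4)$ generators at once, and that no coherent state gives more. This holds throughout the time window $N^{-1/2}\ll\chi t\ll1$, for every Raman frequency $0<\Omega<4E_r$ except $\Omega_c=4E_r/\sqrt3$. The limiting quantum Fisher information (QFI) matrix is obtained in closed form, and one measurement attains it asymptotically for all 13 parameters.
Additionally, $\Omega_c$ is a sharp threshold for the interband stripe state studied previously. Below it, the QFI of five subspaces is $O(N^{3/2})$ at all times. Above it, all six subspaces reach order $N^2$ together, at a time of order $\ln N/(N\chi)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Entanglement allows $N$ atoms to measure a phase with a variance of order $N^{-2}$ instead of $N^{-1}$ \cite{PezzeRMP}. This Heisenberg scaling is certified by the quantum Fisher information (QFI). For two modes, one-axis twisting \cite{Kitagawa} produces it from a coherent spin state (CSS), on a broad plateau that begins at times of order $N^{-1/2}$ \cite{PezzeSmerzi}. The plateau supports the joint estimation of two rotation angles \cite{Jin}. Dynamics near a saddle point is faster, and reaches Heisenberg scaling in a time of order $\ln N/N$ \cite{Micheli,Munoz}.

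Systems with more modes offer more generators, and the relevant quantity becomes the spectrum of the QFI matrix \cite{Liu,Reilly}. Optimal probes for a full SU($d$) transformation can be built from 2-designs \cite{Ballester}, but much less is known about the probes that a natural interaction generates by itself. Simultaneous squeezing has been proposed for spin and momentum \cite{Wilson}, for two ensembles \cite{Kitzinger,Mamaev}, and for up to $d-1$ channels of $d$-level atoms \cite{Lin}. Most recently, Datta \emph{et al.} \cite{Datta} found numerically that twisted qutrits show near-Heisenberg scaling in up to six of eight directions, and that the incompatibility of these directions decreases with $N$. Six is the number $d(d-1)$ of off-diagonal generators. No interaction that conserves all populations can exceed this number, which is 12 for four modes.

A Bose-Einstein condensate with Raman-induced spin-orbit coupling (SOC) \cite{Spielman} realizes one-axis twisting in its lower band \cite{ChenZhangPu}, and it also supports four-wave mixing \cite{Hung}. Zhu \emph{et al.} \cite{Zhu} included two upper-band states and obtained a four-mode model with an $\mathfrak{su}(4)$ algebra. By exact diagonalization, they showed that an interband CSS acquires a metrological advantage in all six SU(2) subspaces. Their fits to the largest subspace eigenvalues, taken at different moments, gave exponents between $1.81$ and $2.0$. This leaves open whether the exponent is exactly two, which Raman couplings are needed, and how many parameters can be measured at the same time.

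In this work, we answer these questions analytically. We prove that a tilted interband CSS evolves into a probe with 13 QFI eigenvalues of order $N^2$, and we give their prefactors in closed form. Thirteen is the maximum for any CSS in this model, and it exceeds the limit of population-conserving twisting. The 13 parameters can be measured jointly, and at the dressing angle $\theta=\pi/8$ their total variance comes within a factor $1.5$ of a lower bound valid for every $N$-boson state. For the untilted state of Ref.~\cite{Zhu}, we locate the exact threshold for Heisenberg scaling in all six subspaces, and the time at which this scaling first appears.

The paper has the following structure. Sec.~\ref{sec:theory} describes the model and its symmetries and derives the upper bounds. Sec.~\ref{sec:results} treats first the tilted and then the untilted CSS. Sec.~\ref{sec:conclusion} discusses the preparation and the scope of the results. Two limit theorems are proved in the Appendices.

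\section{Theoretical Framework}
\label{sec:theory}

\subsection{Model}

Let $\hat a,\hat b,\hat c,\hat d$ annihilate atoms in the dressed states $|+,k_0\rangle$, $|-,-k_0\rangle$, $|+,-k_0\rangle$, $|-,k_0\rangle$. Here $\pm$ labels the band and $\pm k_0$ are the minima of the lower band. We start from the rotating-frame Hamiltonian derived in Ref.~\cite{Zhu},
\begin{equation}
H=\chi\Big[(1-s)(\hat N_a\hat N_b+\hat N_c\hat N_d)+s\big(\hat N_a\hat N_c+\hat N_b\hat N_d+\hat a^\dagger\hat b^\dagger\hat c\hat d+\text{h.c.}\big)\Big],
\label{eq:H}
\end{equation}
with $\hbar=1$, $\chi>0$, and a fixed atom number $N$. The SOC enters through
\begin{equation}
s=\sin^2(2\theta)=\Big(\frac{\Omega}{4E_r}\Big)^2,
\end{equation}
where $\theta$ is the dressing angle, $\Omega$ the Raman Rabi frequency, and $E_r$ the recoil energy. We use the abbreviations
\begin{equation}
\alpha=3s-1,\qquad \beta=1-s,\qquad T=N\chi t .
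\end{equation}
The point $s=1/3$, where $\alpha$ changes sign, corresponds to $\Omega_c=4E_r/\sqrt3$ and $\theta_c\approx0.308$.

\subsection{Algebraic Structure}

Following Ref.~\cite{Zhu}, the six SU(2) subspaces have the raising operators
\begin{equation}
\hat\cK_+=\hat d^\dagger\hat b,\quad \hat\cP_+=\hat a^\dagger\hat c,\quad \hat\cE_+=\hat a^\dagger\hat b,\quad \hat\cM_+=\hat c^\dagger\hat d,\quad \hat\cJ_+=\hat c^\dagger\hat b,\quad \hat\cN_+=\hat a^\dagger\hat d,
\end{equation}
with $\hat\cS_+=\hat\cS_x+i\hat\cS_y$ and $\hat\cS_z=[\hat\cS_+,\hat\cS_-]/2$. The 15 generators $\hat G_i$ are the twelve operators $\hat\cS_{x,y}$, together with $\hat\cE_z$, $\hat\cM_z$, and $\hat\cU_z=(\hat N_a+\hat N_b-\hat N_c-\hat N_d)/2\sqrt2$. Their one-body matrices satisfy $\Tr g_ig_j=\delta_{ij}/2$.

The Hamiltonian conserves $\hat\cE_z$ and $\hat\cM_z$, and hence the numbers $\hat n=\hat N_a+\hat N_d$ and $\hat m=\hat N_b+\hat N_c$ of atoms at $\pm k_0$. For $s=0$ it also conserves $\hat\cU_z$. Two other values of $s$ have a larger symmetry. With $\hat A_\pm=\hat a\hat b\pm\hat c\hat d$, one finds
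\begin{equation}
H\big|_{s=1/3}=\frac{\chi}{3}\big(\hat n\hat m+\hat A_+^\dagger\hat A_+\big),\qquad
H\big|_{s=1}=\chi\big(\hat n\hat m-\hat A_-^\dagger\hat A_-\big).
\end{equation}
The operator $\hat\cN_+\mp\hat\cJ_+$ commutes with $\hat A_\pm$, $\hat A_\pm^\dagger$, $\hat n$, and $\hat m$. At these two points, four independent Hermitian generators are therefore conserved.

\subsection{Quantum Metrological Quantities}
\label{sec:metrics}

For a pure state and the encoding $\exp(-i\sum_i\phi_i\hat G_i)$, the QFI matrix at $\bm\phi=0$ is
\begin{equation}
[\mathbf F_Q]_{ij}=4\big(\operatorname{Re}\langle\hat G_i\hat G_j\rangle-\langle\hat G_i\rangle\langle\hat G_j\rangle\big).
\end{equation}
Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_{15}$. We write $F(\hat G)=4\Var\hat G$, and $\lambda_1^{(\cS)}$ for the largest eigenvalue of the $3\times3$ QFI matrix of a subspace $\cS$.

The conservation laws limit the number of eigenvalues of order $N^2$. A one-body matrix with $\Tr g^2=1/2$ has spectral width at most one. Every normalized generator thus has $F\le N$ in a CSS, and a conserved generator keeps this value. By the min-max principle, for every initial CSS and every time,
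\begin{equation}
\lambda_{14}\le N\quad(\text{all }s),\qquad \lambda_{13}\le N\quad(s=0),\qquad \lambda_{12}\le N\quad(s=\tfrac13,\,1).
\label{eq:ceiling}
\end{equation}
The bound for $s=0$ applies equally to any Hamiltonian that conserves the four populations.

A second bound holds for all $N$-boson states. The Casimir operator is $\sum_i\hat G_i^2=3N(N+4)/8$, so that $\Tr\mathbf F_Q\le3N(N+4)/2$. The block $\mathbf F_{13}$ belonging to any 13 orthonormal generators then obeys
\begin{equation}
\Tr\mathbf F_{13}^{-1}\ge\frac{13^2}{\Tr\mathbf F_{13}}\ge\frac{338}{3N(N+4)} .
\label{eq:sumrule}
\end{equation}

\section{Results}
\label{sec:results}

We consider the initial states
\begin{equation}
|\gamma\rangle=\frac1{\sqrt{N!}}\Big[\cos\frac\gamma2\,\frac{\hat a^\dagger+\hat b^\dagger}{\sqrt2}+\sin\frac\gamma2\,\frac{\hat c^\dagger+\hat d^\dagger}{\sqrt2}\Big]^N|\mathbf 0\rangle .
\label{eq:init}
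\end{equation}
For $\gamma=0$ this is the $\cE$-space CSS of Ref.~\cite{Zhu}. For $0<\gamma<\pi/2$ we call it the tilted CSS. In all limits below, $s$ and $\gamma$ are held fixed.

\subsection{Dynamics of the Tilted Coherent Spin State}
\label{sec:tilted}

Our main result is the following. \emph{Let $0<s<1$, $s\ne1/3$, and $0<\gamma<\pi/2$. Let $N\to\infty$ with $\sqrt N\chi t\to\infty$ and $\chi t\to0$. Then $\mathbf F_Q/N^2$ converges to the matrix whose eigenvectors and eigenvalues are listed in Table~\ref{tab:spectrum}. Exactly 13 of these eigenvalues are positive.} By Eq.~(\ref{eq:ceiling}), this number cannot be exceeded, and the excluded values of $s$ cannot reach it.

The entries of the table involve $z_0=\cos\gamma$, $z_1=[1+(\alpha/\beta)\sin^2\gamma]^{1/2}$, and two averages,
\begin{equation}
\begin{aligned}
s>\tfrac13:&\qquad \overline z=0, &\overline{z^2}&=z_1^2\Big[1-\frac{\mathsf E(\kappa)}{\mathsf K(\kappa)}\Big], &\kappa^2&=\frac{z_0^2}{z_1^2},\\
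s<\tfrac13:&\qquad \overline z=\frac{\pi z_1}{2\mathsf K(\kappa)}, &\overline{z^2}&=z_1^2\,\frac{\mathsf E(\kappa)}{\mathsf K(\kappa)}, &\kappa^2&=1-\frac{z_0^2}{z_1^2},
\end{aligned}
\label{eq:averages}
\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\kappa$.

\begin{table}[t]
\caption{Limiting QFI spectrum of the tilted CSS, with $j=x,y$. The last column evaluates the formulas at $\theta=\pi/8$ and $\sin^2\gamma=1/3$.}
\label{tab:spectrum}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Generators & Multiplicity & $\lim\lambda/N^2$ & Example\\
\hline
$(\hat\cP_j+\hat\cK_j)/\sqrt2,\ (\hat\cN_j+\hat\cJ_j)/\sqrt2$ & 4 & $\beta\,(z_1^2-\overline{z^2})/8s$ & 0.121\\
$(\hat\cP_j-\hat\cK_j)/\sqrt2,\ (\hat\cN_j-\hat\cJ_j)/\sqrt2$ & 4 & $\alpha\,(z_0^2-\overline{z^2})/8s$ & 0.038\\
$\hat\cE_j$ & 2 & $(1+2\overline z+\overline{z^2})/8$ & 0.170\\
$\hat\cM_j$ & 2 & $(1-2\overline z+\overline{z^2})/8$ & 0.170\\
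$\hat\cU_z$ & 1 & $(\overline{z^2}-\overline z^{\,2})/2$ & 0.181\\
$\hat\cE_z,\ \hat\cM_z$ & 2 & 0 & 0\\
\hline
\end{tabular}
\end{table}

The derivation has three steps. We find the invariant torus of the mean-field flow, show that the quantum state spreads uniformly over it, and compute the covariance on it. Semiclassical descriptions of the QFI are well established \cite{Munoz,Lerose}, but here they must be justified at times $T\gg\sqrt N$, when the state is no longer a localized wave packet.

First, we write the mode amplitudes as $\zeta_a=\sqrt{u+e}\,e^{i\theta_a}$, $\zeta_b=\sqrt{u-e}\,e^{i\theta_b}$, $\zeta_c=\sqrt{v+\mu}\,e^{i\theta_c}$, and $\zeta_d=\sqrt{v-\mu}\,e^{i\theta_d}$, with $u=(1+z)/4$ and $v=(1-z)/4$. The variables $z/4$, $e$, and $\mu$ are conjugate to $\varphi=\theta_a+\theta_b-\theta_c-\theta_d$, $\theta_a-\theta_b$, and $\theta_c-\theta_d$. The classical symbol of $H/\chi N^2$, which generates the flow in the time $T$, is
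\begin{equation}
h=\beta(u^2+v^2-e^2-\mu^2)+2s(uv+e\mu)+2s\sqrt{(u^2-e^2)(v^2-\mu^2)}\,\cos\varphi .
\label{eq:h}
\end{equation}
It is integrable, with the constants of motion $\bm I=(h,e,\mu)$.

The state $|\gamma\rangle$ has $e=\mu=\varphi=0$ and $z=z_0$. For $e=\mu=0$ and $\rho=1-z^2$, we have $h=\beta/4+\varepsilon/8$, where
\begin{equation}
\varepsilon=\rho\,(2s-1+s\cos\varphi)=\alpha\sin^2\gamma .
\label{eq:eps}
\end{equation}
Hamilton's equation $\dot z=-(s/2)\rho\sin\varphi$ then gives
\begin{equation}
4\dot z^2=(\alpha\rho-\varepsilon)(\beta\rho+\varepsilon)=\alpha\beta\,(z_0^2-z^2)(z_1^2-z^2).
\label{eq:zdot}
\end{equation}
Put $\omega_0=z_1\sqrt{|\alpha|\beta}/2$. Up to a shift of $T$, the solution is $z=z_0\operatorname{sn}(\omega_0T,\kappa)$ for $\alpha>0$, where $z_0<z_1$. It is $z=z_1\operatorname{dn}(\omega_0T,\kappa)$ for $\alpha<0$, where $z_0<z_1<1$. Averaging over a period, which we denote by a bar, gives Eq.~(\ref{eq:averages}). The orbit is not an equilibrium, and no population vanishes on it. Together with the two phase rotations generated by $e$ and $\mu$, it therefore sweeps out a regular three-dimensional Liouville torus $\mathbb T$.

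Second, Appendix~\ref{app:torus} proves that in our time window the quantum expectation values converge to averages over $\mathbb T$, provided that the Jacobian of the frequencies with respect to $\bm I$ is invertible. We now verify this condition. Up to a constant invertible linear map, the frequencies are $2\pi/T_0$, $\overline{\partial_eh}$, and $\overline{\partial_\mu h}$, where $T_0$ is the period of $z$. Since $h$ is even under $(e,\mu)\to(-e,-\mu)$, the first frequency is even and the other two are odd. The Jacobian at $e=\mu=0$ is thus block diagonal.

For the first block, we express the period through the arithmetic-geometric mean $\mathsf M$:
\begin{equation}
T_0^{-1}\propto\mathsf M\Big(z_1,\sqrt{z_1^2-z_0^2}\Big)\quad(\alpha>0),\qquad T_0^{-1}\propto\mathsf M(z_1,z_0)\quad(\alpha<0),
\end{equation}
with prefactors that depend only on $s$. Both arguments increase with $\sin^2\gamma$ in the first case, and both decrease in the second. The partial derivatives of $\mathsf M$ are positive, so $dT_0/d\varepsilon\ne0$.

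The second block is the Hessian of $\overline{h_2}$, where $h_2$ is the part of Eq.~(\ref{eq:h}) quadratic in $e$ and $\mu$,
\begin{equation}
h_2=-\Big(\beta+s\frac{1-z}{1+z}\cos\varphi\Big)e^2-\Big(\beta+s\frac{1+z}{1-z}\cos\varphi\Big)\mu^2+2se\mu .
\end{equation}
Eqs.~(\ref{eq:eps}) and (\ref{eq:zdot}), together with $4\ddot z=-z[2\alpha\beta\rho+(\alpha-\beta)\varepsilon]$, imply
\begin{equation}
s\,\frac{1\pm z}{1\mp z}\cos\varphi=2s-1+\frac{\alpha\beta\rho}{\varepsilon}\mp\frac4\varepsilon\,\frac{d}{dT}\frac{\dot z}{1\mp z}.
\end{equation}
The total derivative averages to zero, which leaves
\begin{equation}
\overline{h_2}=-s(e-\mu)^2-\frac{\beta\,\overline\rho}{\sin^2\gamma}\,(e^2+\mu^2).
\end{equation}
This form is negative definite. The Jacobian is therefore invertible for all admissible $s$ and $\gamma$.

Third, $\mathbf F_Q/N^2$ converges to four times the covariance on $\mathbb T$ of the classical symbols of $\hat G_i/N$, which we write without hats. Under the rotations generated by $(e,\mu)$, the symbols carry the charges $(1,0)$ for $\cE_+$, $(0,1)$ for $\cM_+$, $(\frac12,-\frac12)$ for $\cP_+$ and $\cK_+$, and $(\frac12,\frac12)$ for $\cN_+$ and $\cJ_+$. Only products with zero total charge survive the average. The four groups are thus uncorrelated with each other and with the diagonal generators. Likewise, the $x$ and $y$ components of each symbol are uncorrelated and have equal variance.

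The moduli $|\cE_+|=u$ and $|\cM_+|=v$ give the eigenvalues $2\overline{u^2}$ and $2\overline{v^2}$. The symbol $\cU_z=z/2\sqrt2$ gives $(\overline{z^2}-\overline z^{\,2})/2$, while $\cE_z$ and $\cM_z$ vanish on $\mathbb T$. For the remaining generators, we use $|\cP_+|^2=\rho/16$ and $\cK_+=e^{i\varphi}\cP_+$. The combinations $W_\pm=\cP_+\pm\cK_+$ then satisfy
\begin{equation}
|W_+|^2=\frac{\beta\rho+\varepsilon}{8s},\qquad |W_-|^2=\frac{\alpha\rho-\varepsilon}{8s},\qquad W_+W_-^*=\frac i8\rho\sin\varphi=-\frac{i\dot z}{4s}.
\end{equation}
The last quantity averages to zero. The generators $(\hat\cP_j\pm\hat\cK_j)/\sqrt2$ are therefore eigenvectors, with eigenvalues $\overline{|W_\pm|^2}$. The pair $\cN,\cJ$ is treated identically, because $\cJ_+=e^{i\varphi}\cN_+$.

This establishes Table~\ref{tab:spectrum}. The function $z(T)$ is not constant, so $\overline{z^2}<z_0^2<z_1^2$ for $\alpha>0$ and $z_0^2<\overline{z^2}<z_1^2$ for $\alpha<0$. All 13 entries are hence positive. The thirteenth direction, $\hat\cU_z$, comes entirely from the four-mode scattering induced by the SOC.

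Next, we show that the 13 parameters can be measured together, with the angles generated by $\hat\cE_z$ and $\hat\cM_z$ taken as known. The measurement is of the type introduced by Matsumoto \cite{Matsumoto}. Let $|\psi\rangle$ be the probe and $|v_i\rangle=(\hat G_i-\langle\hat G_i\rangle)|\psi\rangle$. The Gram matrix of these 13 vectors is
\begin{equation}
Q_{ij}=\tfrac14[\mathbf F_{13}]_{ij}+\tfrac12\langle[\hat G_i,\hat G_j]\rangle .
\end{equation}
The commutator is a one-body operator and is $O(N)$, whereas all eigenvalues of $\mathbf F_{13}$ are of order $N^2$. Hence $Q^{1/2}=\mathbf F_{13}^{1/2}/2+O(1)$.

The vectors $|e_j\rangle=\sum_i|v_i\rangle(Q^{-1/2})_{ij}$ are orthonormal and orthogonal to $|\psi\rangle$. Choose a real orthogonal $14\times14$ matrix $R$ with all $R_{l0}\neq0$. Project onto the states $R_{l0}|\psi\rangle-i\sum_jR_{lj}|e_j\rangle$ and onto their orthogonal complement. To first order in $\bm\phi$, and up to a global phase, the 14 amplitudes are $R_{l0}+\sum_{ij}R_{lj}(Q^{1/2})_{ji}\phi_i$. The classical Fisher matrix is therefore
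\begin{equation}
\mathbf F_C=4\big(\operatorname{Re}Q^{1/2}\big)^2=\mathbf F_{13}+O(N).
\end{equation}
A single projective measurement thus attains the quantum Cram\'er-Rao bound with a relative error $O(1/N)$.

As an example, take $\theta=\pi/8$, the angle studied in Ref.~\cite{Zhu}, and $\sin^2\gamma=1/3$. Then $\kappa^2=1/2$, and Legendre's relation gives $\overline{z^2}=2/3-\pi/(3\mathsf K^2)\approx0.362$. The resulting eigenvalues appear in Table~\ref{tab:spectrum}. The total variance per repetition is $\Tr\mathbf F_{13}^{-1}\simeq167/N^2$, to be compared with the lower bound $\simeq113/N^2$ of Eq.~(\ref{eq:sumrule}). Moreover, the eigenvalues in the table sum to $(3-\overline z^{\,2})/2$. For every $s>1/3$, the probe therefore has asymptotically the largest possible total QFI.

\subsection{Dynamics of the $\cE$-Space Coherent Spin State}
\label{sec:untilted}

We now turn to $\gamma=0$. This state is a fixed point of the mean-field flow, so the preceding analysis does not apply. Instead, its dynamics has a sharp threshold. \emph{For $s<1/3$, there is a constant $C$ depending only on $s$ such that}
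\begin{equation}
\lambda_3\le CN^{3/2},\qquad \lambda_1^{(\cS)}\le CN^{3/2}\quad(\cS\ne\cE),\qquad\text{for all }t .
\label{eq:below}
\end{equation}
\emph{For $1/3<s<1$, let $\Gamma=\sqrt{\alpha\beta}$ and}
\begin{equation}
\chi t=\frac1{N\Gamma}\Big[\ln\frac{2\Gamma^2N}{s^2}+\tau\Big].
\label{eq:logtime}
\end{equation}
\emph{Then, for every fixed real $\tau$, all six $\lambda_1^{(\cS)}$ are of order $N^2$. If $\tau\to-\infty$ as $N\to\infty$, the five with $\cS\neq\cE$ are $o(N^2)$.}

To prove these statements, we note that atoms enter the modes $c$ and $d$ in pairs, so that $\hat N_c=\hat N_d=p$. The initial state is a superposition of sectors $(n,m)$ with weights $2^{-N}\binom Nn$, each starting at $p=0$. Within a sector, we use the basis $|p\rangle=|n-p,m-p,p,p\rangle$ with $0\le p\le\min(n,m)$. There $H=\chi\beta nm+N\chi\hat L$, with
\begin{equation}
\hat L=(2s-1)\,r+\hat O,\qquad r=p\Big(1-\frac{2p}N\Big),\qquad
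\langle p+1|\hat O|p\rangle=j_p=\frac sN(p+1)\sqrt{(n-p)(m-p)} .
\label{eq:L}
\end{equation}
The operator $\hat O$ is real symmetric and tridiagonal, with zero diagonal.

The QFI follows from the statistics of $p$. For $\cS\ne\cE$, both $\hat\cS_+$ and $\hat\cS_+^2$ change $\hat N_c-\hat N_d$, so their expectation values vanish. Moreover, $H$ and the state are symmetric under the joint exchange $a\leftrightarrow b$, $c\leftrightarrow d$. It follows that
\begin{equation}
F(\hat\cS_{x,y})=N\langle r\rangle+\frac N2\quad(\cS=\cK,\cP,\cJ,\cN),\qquad F(\hat\cM_{x,y})=2\langle p(p+1)\rangle,\qquad F(\hat\cU_z)=8\Var p ,
\label{eq:Fp}
\end{equation}
while $F(\hat\cE_z)=N$ and $F(\hat\cM_z)=0$. For the remaining subspace, the inequality $|\langle\hat a^\dagger\hat b\rangle|^2\le\langle\hat N_a\rangle\langle\hat N_b\rangle$ gives
\begin{equation}
\lambda_1^{(\cE)}\ge2\big(\Var\hat\cE_x+\Var\hat\cE_y\big)\ge2\operatorname{Cov}(\hat N_a,\hat N_b)=2\Var p+O(N^{3/2}).
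\label{eq:FE}
\end{equation}
The last step uses $\hat N_a=n-p$, $\hat N_b=m-p$, and $\Var n=N/4$.

First, let $s<1/3$, and let $\psi$ be the normalized state of one sector at any time. The inequality of arithmetic and geometric means shows that $j_p$ and $j_{p-1}$ are both at most $s(r+1)/2$. Hence $\|\hat O\psi\|\le s(\|r\psi\|+1)$. Also, $\|\hat L\psi\|=j_0\le s/2$ is conserved. Inserting both bounds in Eq.~(\ref{eq:L}), we obtain
\begin{equation}
(1-2s)\|r\psi\|\le\frac s2+s\big(\|r\psi\|+1\big),\qquad\text{that is,}\qquad \|r\psi\|\le C_s=\frac{3s}{2(1-3s)} .
\end{equation}
With $\delta=n-m$, we have $r\ge p|\delta|/N$, and so $\langle p^2\rangle\le N^2\min(1/4,\,C_s^2/\delta^2)$ in each sector. Every binomial weight is at most $N^{-1/2}$. Summing over $\delta$ gives, for the full state,
\begin{equation}
\langle r\rangle\le C_s,\qquad \langle p^2\rangle\le\Big(\frac14+\frac{\pi^2}3C_s^2\Big)N^{3/2}.
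\end{equation}
By Eq.~(\ref{eq:Fp}), the trace of $\mathbf F_Q$ over the 13 generators other than $\hat\cE_{x,y}$ is $O(N^{3/2})$. Their span contains all five subspaces $\cS\ne\cE$, which proves Eq.~(\ref{eq:below}).

Next, let $1/3<s<1$. Appendix~\ref{app:pairs} proves that at the time (\ref{eq:logtime}) the fraction $x=p/N$ converges in distribution,
\begin{equation}
x\ \longrightarrow\ X_\tau=\frac12\,\frac{\xi e^\tau}{1+\xi e^\tau},
\label{eq:law}
\end{equation}
where $\xi$ is an exponential random variable of unit mean. It also proves that $\langle x\rangle\to0$ when $\tau\to-\infty$, which gives the early-time statement through Eq.~(\ref{eq:Fp}).

Eq.~(\ref{eq:law}) describes vacuum noise amplified along a classical separatrix, a picture familiar from superfluorescence \cite{Haake}. The case $s=1/2$, $n=m$ is the two-spin model of Ref.~\cite{Kitzinger}, whose pair distribution was recently treated by asymptotic matching \cite{Duha}. Our proof covers every unstable $s$, as well as the fluctuations of $n-m$.

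Since $x$ is bounded, its moments converge too. Eqs.~(\ref{eq:Fp}) and (\ref{eq:FE}) give
\begin{equation}
\liminf_{N\to\infty}\frac{\lambda_1^{(\cS)}}{N^2}\ge
\begin{cases}
\mathbb E[X_\tau(1-2X_\tau)], & \cS=\cK,\cP,\cJ,\cN,\\
2\,\mathbb E[X_\tau^2], & \cS=\cM,\\
2\Var X_\tau, & \cS=\cE .
\end{cases}
\end{equation}
All three bounds are positive and independent of $s$. At $\tau=0$ they equal
\begin{equation}
\mathsf G-\tfrac12\approx0.096,\qquad 1-\tfrac32\mathsf G\approx0.105,\qquad \tfrac12(1-\mathsf G-\mathsf G^2)\approx0.024,
\end{equation}
where $\mathsf G=\int_0^\infty e^{-\xi}(1+\xi)^{-1}d\xi\approx0.596$.

The scaling exponent is thus exactly two in all six subspaces, at one common time. The rate $\Gamma$ is largest at $s=2/3$, where it equals $1/\sqrt3$. The threshold $\theta_c\approx0.308$ lies close to the change of the QFI spectrum at $\theta=0.33$ that Ref.~\cite{Zhu} observed for $N=20$.

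\section{Discussion and Conclusion}
\label{sec:conclusion}

The tilted CSS needs no control beyond that proposed in Ref.~\cite{Zhu}. The resonant radio-frequency coupling considered there is proportional to $\hat\cN_x-\hat\cJ_x$. Acting on the $\cE$-space CSS, the pulse $\exp[-i\gamma(\hat\cN_x-\hat\cJ_x)]$ produces $e^{i\pi\hat\cM_z}|\gamma\rangle$. The extra rotation commutes with $H$ and leaves the limiting QFI matrix unchanged. No further pulse is applied, and the result does not require an accurate evolution time, a special pulse area, or a particular parity of $N$.

The scope of the results should also be stated. They concern the lossless model (\ref{eq:H}) at large $N$, and they do not address scattering into other momentum states. The joint measurement is optimal for local estimation, but we have not reduced it to pulses and atom counting. The $\cE$-space CSS exactly at $\Omega=\Omega_c$ is not analyzed beyond Eq.~(\ref{eq:ceiling}). Finally, the maximality of 13 refers to evolution under $H$ from a CSS. Other probes, or controls that break the conservation laws, are not subject to it.

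To conclude, the four-mode SOC condensate turns a coherent state into a probe for 13 simultaneous parameters with Heisenberg scaling, which is the most that its symmetries allow. The limiting QFI matrix is known in closed form and is jointly attainable. For the untilted interband state, the Raman frequency $4E_r/\sqrt3$ separates a regime in which five subspaces never reach Heisenberg scaling from one in which all six do so in a time of order $\ln N/(N\chi)$.

\appendix

\section{Spreading over the Liouville Torus}
\label{app:torus}

We use Berezin-Toeplitz quantization on $\mathbb{CP}^3$. Let $|\zeta\rangle$ be the $N$-atom CSS with amplitudes $\zeta$. For a smooth function $f$, define $\Top(f)=\binom{N+3}3\int f(\zeta)|\zeta\rangle\langle\zeta|\,d\zeta$, where $d\zeta$ is the invariant probability measure. For fixed smooth $f$ and $g$, the following hold in operator norm \cite{BMS,Schlichenmaier}:
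\begin{equation}
\|\Top(f)\|\le\max|f|,\qquad \Top(f)\Top(g)=\Top(fg)+O(N^{-1}),\qquad iN[\Top(g),\Top(f)]=\Top(\{f,g\})+O(N^{-1}).
\label{eq:toeplitz}
\end{equation}
Here $\{f,g\}$ is the derivative of $f$ along the flow $i\dot\zeta=\partial g/\partial\zeta^*$.

Antinormally ordered, number-conserving monomials are exact Toeplitz operators, up to known factors depending on $N$. The commuting operators $\hat{\bm I}=(H/\chi N^2,\hat\cE_z/N,\hat\cM_z/N)$ therefore have the form $\Top(I_j)+\Top(I_j^{(1)})/N+O(N^{-2})$ with smooth $I_j^{(1)}$. The same is true of $\hat G_i/N$, and Eq.~(\ref{eq:toeplitz}) applies to all of these operators.

Let $\psi_0=|\zeta_0\rangle$, $\psi_T=e^{-iNT\hat I_1}\psi_0$, and $\bm I^0=\bm I(\zeta_0)$. If $f$ vanishes to order $k$ at $\zeta_0$, then
\begin{equation}
\|\Top(f)\psi_0\|^2\le\langle\psi_0|\Top(|f|^2)|\psi_0\rangle=\binom{N+3}3\int|f|^2\,|\zeta^\dagger\zeta_0|^{2N}d\zeta=O(N^{-k}).
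\label{eq:local}
\end{equation}
In particular, at all times,
\begin{equation}
\|(\hat I_j-I_j^0)(\hat I_l-I_l^0)\psi_T\|=O(N^{-1}).
\label{eq:conc}
\end{equation}

Suppose that $\zeta_0$ lies on a regular Liouville torus $\mathbb T$. By the Liouville-Arnold theorem \cite{Arnold}, a neighborhood of $\mathbb T$ has coordinates $(\bm I,\bm\vartheta)$, with $\bm I$ in a ball and $\dot{\bm\vartheta}=\bm\omega(\bm I)$. We prove that, if $\partial\bm\omega/\partial\bm I$ is invertible at $\bm I^0$, then for every smooth $f$
\begin{equation}
\langle\psi_T|\Top(f)|\psi_T\rangle\to\int_{\mathbb T}f\,\frac{d^3\vartheta}{(2\pi)^3}\qquad\text{as}\quad \frac T{\sqrt N}\to\infty,\quad \frac TN\to0 .
\label{eq:equi}
\end{equation}

For $\bm\ell\in\mathbb Z^3$, put $w=\eta(\bm I)e^{i\bm\ell\cdot\bm\vartheta}$ in this neighborhood and $w=0$ outside it. Here $\eta$ is a smooth cutoff equal to one near $\bm I^0$. Let $\hat W=\Top(w)$ and $\nu=\bm\ell\cdot\bm\omega(\bm I^0)$. Let $\Lambda=\nabla(\bm\ell\cdot\bm\omega)|_{\bm I^0}\cdot(\bm I-\bm I^0)$, and let $\hat\Lambda$ be the same expression in $\hat{\bm I}$. Since $\{w,h\}=i\bm\ell\cdot\bm\omega(\bm I)\,w$, Taylor's formula and Eq.~(\ref{eq:toeplitz}) give
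\begin{equation}
iN[\hat I_1,\hat W]=i\hat W(\nu+\hat\Lambda)+\sum_{jl}\Top(f_{jl})(\hat I_j-I^0_j)(\hat I_l-I_l^0)+O(N^{-1})
\end{equation}
with smooth functions $f_{jl}$.

Now differentiate $\langle\psi_{T'}|\hat We^{i(T-T')(\nu+\hat\Lambda)}|\psi_{T'}\rangle$ with respect to $T'$. The exponential commutes with $\hat{\bm I}$, so the derivative is $O(N^{-1})$ by Eq.~(\ref{eq:conc}). Integrating from $0$ to $T$ and applying Eq.~(\ref{eq:local}) to $w^*-w^*(\zeta_0)$, we find
\begin{equation}
\langle\psi_T|\hat W|\psi_T\rangle=e^{i\nu T}w(\zeta_0)\,\langle\psi_0|e^{iT\hat\Lambda}|\psi_0\rangle+O(N^{-1/2}+T/N).
\label{eq:W}
\end{equation}
For $\bm\ell=0$ this tends to one.

For $\bm\ell\ne0$, invertibility of the Jacobian and regularity of $\mathbb T$ imply $d\Lambda(\zeta_0)\neq0$. We can thus choose a real smooth $g$ with $g(\zeta_0)=0$ and $\{g,\Lambda\}(\zeta_0)=1$. Put $\hat B=\Top(g)$ and $\hat U_\sigma=e^{-iN\sigma\hat\Lambda}$. Then $iN[\hat\Lambda,\hat B]=1+\Top(f_0)+O(N^{-1})$, with $f_0(\zeta_0)=0$.

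The commutator $N[\hat\Lambda,\Top(f_0)]$ is bounded, so $\|\Top(f_0)\hat U_\sigma\psi_0\|=O(N^{-1/2}+|\sigma|)$. Integrating the Heisenberg equation for $\hat B$ gives, for $|\sigma|\le1$,
\begin{equation}
\|(\hat B-\sigma)\hat U_\sigma\psi_0\|=O(N^{-1/2}+\sigma^2).
\end{equation}
We take the inner product with $\psi_0$ and use $\|\hat B\psi_0\|=O(N^{-1/2})$. At $\sigma=-T/N$ this yields
\begin{equation}
|\langle\psi_0|e^{iT\hat\Lambda}|\psi_0\rangle|=O\big(\sqrt N/T+T/N\big).
\end{equation}
Hence Eq.~(\ref{eq:W}) tends to zero for every $\bm\ell\ne0$.

Finally, $f\mapsto\langle\psi_T|\Top(f)|\psi_T\rangle$ defines a probability measure on the compact space $\mathbb{CP}^3$. By Eq.~(\ref{eq:conc}), every weak limit is supported on the set $\bm I=\bm I^0$. By the case $\bm\ell=0$, it is supported on the component $\mathbb T$. By the case $\bm\ell\ne0$, all its nonzero Fourier modes vanish. It is therefore the uniform measure, which proves Eq.~(\ref{eq:equi}). The product rule in Eq.~(\ref{eq:toeplitz}) then gives the convergence of $\langle\hat G_i\rangle/N$ and $\langle\hat G_i\hat G_j\rangle/N^2$ used in Sec.~\ref{sec:tilted}.

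\section{Pair Statistics above the Threshold}
\label{app:pairs}

Let $1/3<s<1$. The sectors with $\delta^2>DN$ have total weight at most $1/D$, by Chebyshev's inequality. It therefore suffices to treat an arbitrary sequence of sectors with $\delta^2\le DN$, for each fixed $D$. Constants below may depend on $s$, $D$, the order $k$ of a moment, and the initial pair number, but not on $N$ or $T$.

We first derive an equation for the moments. Write $V=(2s-1)r$, $\nabla g(p)=g(p+1)-g(p)$, and $\Delta g(p)=\nabla g(p)-\nabla g(p-1)$. For a polynomial $g$, let $w$ be the polynomial with $w(p)+w(p+1)=2\nabla V(p)\nabla g(p)$. Comparing matrix elements gives the exact identity
\begin{equation}
-[\hat L,[\hat L,g]]=-\hat O\,\Delta g\,\hat O+\tfrac12(\hat Ow+w\hat O)+j_p^2\big[\Delta g(p+1)+2\nabla g(p)\big]+j_{p-1}^2\big[\Delta g(p-1)-2\nabla g(p-1)\big].
\label{eq:double}
\end{equation}
Here $j_p^2=(s^2/4)(p+1)^2[(1-2p/N)^2-\delta^2/N^2]$. It vanishes at $p=-1$ and $p=\min(n,m)$, so there are no boundary terms.

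Assign the degree $i-l$ to $p^iN^{-l}$ and the degree zero to $\delta^2/N$. A difference or a derivative in $p$ lowers the degree by one. A polynomial of degree at most $k\ge0$ is bounded by $C(1+p)^k$ on the sector.

Now take $g=p^k$ with $k\geq1$, and substitute $\hat O=\hat L-V$ in Eq.~(\ref{eq:double}). Up to degree $k-1$, the terms free of $\hat L$ are $-(2s-1)^2(r^2g''+rr'g')$ from the first two terms, and $s^2(r^2g''+rr'g')$ from the last two. The terms containing $\hat L$ are $-\hat L\,\Delta g\,\hat L$ and the anticommutator of $\hat L$ with $V\Delta g+w/2$. Their polynomial factors have degree at most $k-1$. Since $s^2-(2s-1)^2=\Gamma^2$, we obtain for $\psi_T=e^{-iT\hat L}\psi_0$
\begin{equation}
\frac{d^2\langle p^k\rangle}{dT^2}=\Gamma^2\big\langle kp^k(1-2x)[k-2(k+1)x]\big\rangle+R_k,
\label{eq:moment}
\end{equation}
where the Cauchy-Schwarz inequality gives
\begin{equation}
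|R_k|\le C\big(\|(1+p)^{(k-1)/2}\psi_T\|^2+\|(1+p)^{(k-1)/2}\hat L\psi_T\|^2\big).
\label{eq:rem}
\end{equation}

Next, we show by induction on $k$ that every fixed initial state $|p_0\rangle$ satisfies
\begin{equation}
\langle(1+p)^k\rangle\le Ce^{k\Gamma T}\qquad(T\ge0).
\label{eq:growth}
\end{equation}
The case $k=0$ is trivial. The vector $\hat L|p_0\rangle$ is a bounded combination of $|p_0\rangle$ and $|p_0\pm1\rangle$, and $\hat L$ commutes with the evolution. The induction hypothesis thus gives $|R_k|\le Ce^{(k-1)\Gamma T}$. For $0\le x\le1/2$, the first term of Eq.~(\ref{eq:moment}) is at most $k^2\Gamma^2\langle p^k\rangle$. Integration against the positive kernel $\sinh[k\Gamma(T-T')]/k\Gamma$ completes the induction. For $k=1$, Eq.~(\ref{eq:growth}) shows that $\langle x\rangle\le Ce^\tau$, which is the early-time claim.

From now on $p_0=0$, and $M_k(T)=\langle p^k\rangle$. By Eqs.~(\ref{eq:moment}) and (\ref{eq:growth}), the source $S_k=\ddot M_k-k^2\Gamma^2M_k$ is bounded by $C(e^{(k-1)\Gamma T}+e^{(k+1)\Gamma T}/N)$. Since $M_k(0)=\dot M_k(0)=0$,
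\begin{equation}
e^{-k\Gamma T}M_k(T)=\frac1{2k\Gamma}\int_0^Te^{-k\Gamma T'}\big[1-e^{-2k\Gamma(T-T')}\big]S_k(T')\,dT' .
\end{equation}
For $T\ge T_1\geq0$, it follows that
\begin{equation}
\big|e^{-k\Gamma T}M_k(T)-e^{-k\Gamma T_1}M_k(T_1)\big|\le C\big(e^{-\Gamma T_1}+e^{\Gamma T}/N\big).
\label{eq:match}
\end{equation}

As $N\to\infty$, the matrix elements of $\hat L$ converge to those of the two-mode squeezing Hamiltonian $(2s-1)p+(s/2)(\hat c^\dagger\hat d^\dagger+\hat c\hat d)$. By Carleman's criterion, finite combinations of the $|p\rangle$ form a core for this operator. The evolution over a fixed time $T_1$ therefore converges strongly \cite{ReedSimon}, and Eq.~(\ref{eq:growth}) implies that the moments converge as well.

In the limiting state, $p$ is geometrically distributed with mean $(s/\Gamma)^2\sinh^2(\Gamma T_1/2)$. Hence $e^{-k\Gamma T_1}M_k(T_1)\to k!\,(s^2/4\Gamma^2)^k$ when first $N\to\infty$ and then $T_1\to\infty$. At the time (\ref{eq:logtime}), Eq.~(\ref{eq:match}) now gives
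\begin{equation}
\limsup_{N\to\infty}\big|e^{-k\tau}\langle(2x)^k\rangle-k!\big|\le Ce^\tau .
\label{eq:seed}
\end{equation}

It remains to pass from $\tau\to-\infty$ to finite $\tau$. We divide Eq.~(\ref{eq:moment}) by $N^k$ and use $p\le N$ and $\|\hat L\psi_T\|\le s/2$ in Eq.~(\ref{eq:rem}). For every polynomial $g(x)$, this gives
\begin{equation}
\partial_\tau^2\langle g\rangle=\langle\mathcal D^2g\rangle+O(N^{-1}),\qquad \mathcal D=x(1-2x)\partial_x .
\end{equation}
The moments of $x$ and their second derivatives are bounded, so the moments are equicontinuous in $\tau$. Any subsequence thus has a further subsequence along which the laws of $x$ converge to a weakly continuous family $P_\tau$ on $[0,1/2]$. This family satisfies $\partial_\tau^2\int g\,dP_\tau=\int\mathcal D^2g\,dP_\tau$ in the sense of distributions. By density, the equation extends to all $g\in C^2[0,1/2]$.

Put $y=2x/(1-2x)$, so that $\mathcal Dy=y$. For a smooth $f$ with compact support in $(0,\infty)$, define $\Phi(\tau,\tau')=\int f(e^{-\tau'}y)\,dP_\tau$. This continuous function solves the wave equation $\partial_\tau^2\Phi=\partial_{\tau'}^2\Phi$, and so
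\begin{equation}
\Phi(\tau,\tau')=\Phi_1(\tau-\tau')+\Phi_2(\tau+\tau').
\end{equation}
Let $\tau\to-\infty$ at fixed $\tau+\tau'$. The integrand is then supported near $x=1/2$, whereas $\int x\,dP_\tau\to0$. Hence $\Phi\to0$ for every value of $\tau+\tau'$, which forces $\Phi_2$ to be constant. Consequently, $\Phi(\tau,\tau)$ does not depend on $\tau$.

The exponential law is determined by its moments. Eq.~(\ref{eq:seed}) therefore shows that $2xe^{-\tau}$, and hence $ye^{-\tau}$, converges in distribution to $\xi$ as $\tau\to-\infty$. We conclude that $\int f(e^{-\tau}y)\,dP_\tau=\mathbb Ef(\xi)$ for all $\tau$ and $f$. This accounts for the full mass of $P_\tau$, so $y$ has the law of $\xi e^\tau$. The limit is the same for every subsequence, which proves Eq.~(\ref{eq:law}).

\end{document}
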